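\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\bx}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Pairing of weights for circle actions]
{Pairing of weights for circle actions with non-orientable isotropy}
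\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For circle actions with isolated fixed points on closed oriented manifolds, we
determine all the constraints on the fixed points at which a given weight
occurs. There is one constraint for each residue type modulo that weight. For
some types it is an equation in the integers, and for the others it is only a
parity condition. We prove these constraints on every isotropy submanifold,
orientable or not, and we realize every list of fixed points that satisfies
them. As a corollary we answer a question of Donghoon Jang in the negative: in
every even dimension at least six, there is a simply connected example in which
the weight $2$ occurs at only one fixed point. In contrast, an isotropy
submanifold of positive dimension never contains exactly one fixed point. We
work out an example with six fixed points in dimension six.
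\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The main results of this paper, Theorems~\ref{thm:balance}
and~\ref{thm:main}, concern one of the basic rules for circle actions with
isolated fixed points: the weights occur in pairs. Rules of this kind come from
the fixed point formulas of Atiyah, Bott, Singer, Berline, and Vergne
\cite{AS,AB,BV}. They allow one to encode an action by a graph whose vertices
are the fixed points and whose edges are the pairs of weights, and such graphs
are a standard tool in the study of actions with few fixed points. We first
recall what is known about the rule, since its form depends on the structure
that the action preserves.

Suppose that the circle acts on a closed almost complex manifold with finitely
many fixed points. Hattori \cite{Hat} showed that every integer $w$ occurs as
a weight as many times as $-w$ does. Jang and Tolman \cite{JT} showed that the
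two members of each pair can be taken at different fixed points, and in the
same component of the set that is fixed by the subgroup $\Z_{|w|}$. We call
such components \emph{isotropy submanifolds}. In particular, the graph can be
chosen to have no loops.

Now suppose that the manifold $M$ is only oriented. The weights are then
defined up to sign, and we take them to be positive. If an isotropy
submanifold is orientable, then the signature formula, applied to this
submanifold, again pairs its smallest weights between different fixed points.
This settles the matter for odd weights. It also settles it for spin
manifolds, whose isotropy submanifolds are orientable \cite{Edm,BT}. For some
time it was assumed that an isotropy submanifold through a fixed point is
always orientable, but Wiemeler \cite{Wie} showed that this fails from
dimension six on; see the account in \cite[Section~1]{Jang}.

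Jang \cite{Jang} recently examined what remains of the rule. Write $N_p(w)$
for the number of times that $w$ occurs as a weight at the fixed point $p$. He
proved that
\begin{equation}\label{eq:Jang-parity}
 \sum_p N_p(w)\equiv 0 \pmod 2
\end{equation}
for every $w$. So the weights still occur in pairs, but when $w$ is even his
argument allows both members of a pair to sit at the same point. He asked
whether this can always be avoided \cite[Question~1.2]{Jang}, and he noted that
it can in dimensions at most four.

We answer this question by solving a more general problem. Fix $w$, and record
the sign and the weights of each fixed point at which $w$ occurs. Which lists
arise in this way? The \emph{type} of a fixed point is the multiset of its
weights modulo $w$ and up to sign. We call a type \emph{unsigned} if it
contains the residue $w/2$, and \emph{signed} otherwise. A fixed point $p$ of
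signed type has a natural sign $s_w(p)=\pm1$
(Definition~\ref{def:type}). Our Theorem~\ref{thm:balance} implies that
\begin{align}
 \sum_{p\text{ of type }\rho} s_w(p)\,N_p(w)&=0
   &&\text{for every signed type $\rho$,}\label{eq:signed}\\
 \sum_{p\text{ of type }\rho} N_p(w)&\equiv 0\pmod 2
   &&\text{for every unsigned type $\rho$.}\label{eq:unsigned}
\end{align}
Equation~\eqref{eq:signed} is the known argument for orientable isotropy
submanifolds. The congruence~\eqref{eq:unsigned} refines
\eqref{eq:Jang-parity}, and we prove it by a different method, which works on
each isotropy submanifold separately. Our Theorem~\ref{thm:main} is the
converse: \emph{every} list that satisfies \eqref{eq:signed} and
\eqref{eq:unsigned} arises from a closed connected oriented manifold.

It follows that the answer to Jang's question is negative, and we find exactly
when it is so. For effective actions, the weight $2$ can fail to pair between
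distinct fixed points in every even dimension at least six. A larger even
weight always pairs in dimension six, and it can fail to pair in every even
dimension at least eight. In each of these cases there is a simply connected
example in which the weight occurs at a single fixed point
(Corollary~\ref{cor:answer}). Thus the claim that the graph can be chosen
without loops is false for oriented manifolds, and no new proof can restore it.

Part of the claim does survive. We show in Theorem~\ref{thm:two} that an
isotropy submanifold of positive dimension that contains one fixed point must
contain another, even when it is not orientable. Consequently, a weight that
divides no larger weight always pairs between distinct fixed points.

The proof of Theorem~\ref{thm:main} is a cobordism argument. Two fixed points
with the same weights and opposite signs can be cancelled, so the realizable
fixed point data form a group. To find relations in this group, we use bundles
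over products of two-spheres whose fiber is $\CP^2$. By twisting the bundle, we
keep prescribed weights in one fiber and make the weights along all the other
fibers as large as we like, so that these fibers create no new occurrences of
$w$. Cancellation of fixed points is a standard device, and twisting over a
sphere is in the spirit of the $\Gamma$-construction of Conner and Floyd
\cite{CF} and of its use for circle actions by Sinha \cite{Sin}.

The paper is arranged as follows. Section~\ref{sec:data} introduces fixed point
data, types, and balanced lists. Section~\ref{sec:products} contains the two
constructions just described. We prove the constraints in
Section~\ref{sec:balance} and their converse in Section~\ref{sec:realization}.
In Section~\ref{sec:question} we answer Jang's question and prove the positive
results. Section~\ref{sec:example} gives an explicit example.
Appendix~\ref{sec:appendix} contains the surgery arguments that are needed in
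Section~\ref{sec:products}.

\section{Fixed point data and residue types}\label{sec:data}

This section sets up a group in which fixed points can be added and cancelled.
We then attach to each positive integer $w$ a homomorphism on this group, whose
vanishing expresses \eqref{eq:signed} and \eqref{eq:unsigned}.

\subsection{Fixed point data}

We fix an integer $n\geq2$ for the whole paper. We write $\Z_w$ for the
subgroup of order $w$ of the circle $S^1$, and $\C_x$ for the complex line on
which $\lambda\in S^1$ acts as multiplication by $\lambda^x$.

\begin{Definition}
A \textbf{circle manifold} is a closed oriented smooth manifold of dimension
$2n$, with a smooth action of $S^1$ that has finitely many fixed points and is
effective on each connected component.
\end{Definition}

The effectiveness is only a normalization, because on a connected manifold we
can divide the circle by the kernel of the action. At a fixed point $p$, the
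tangent space is isomorphic, as an oriented real representation, to
$\C_{x_1}\oplus\dots\oplus\C_{x_n}$ with nonzero integers $x_i$. The kernel of
the action on the component of $p$ has order $\gcd(x_1,\dots,x_n)$, so this
greatest common divisor is $1$.

\begin{Definition}
Let $\cS$ be the abelian group that is generated by \textbf{symbols}
$[x_1,\dots,x_n]$, where the $x_i$ are nonzero integers with greatest common
divisor $1$, subject to two relations: permuting the entries does not change a
symbol, and changing the sign of one entry changes the sign of the symbol. The
\textbf{weights} of a symbol are the numbers $|x_i|$. For a symbol $\sigma$, we
let $N_\sigma(w)$ be the number of its weights that equal $w$.
\end{Definition}

The group $\cS$ is free abelian, with one basis element for each multiset of
weights. Each fixed point $p$ of a circle manifold $M$ has a well defined
symbol $\sigma(p)\in\cS$, which is a basis element multiplied by a sign
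$\eps(p)=\pm1$. We write $N_p(w)$ for $N_{\sigma(p)}(w)$, and we set
\[
 D(M):=\sum_{p\in M^{S^1}}\sigma(p)\in\cS .
\]
Disjoint union and reversal of orientation show that the elements $D(M)$ form
a subgroup, which we denote by $\cR\subset\cS$. A \textbf{list} is a finite
family of symbols, with repetitions allowed. A list carries more information
than its sum, since it may contain a symbol together with its negative.

We will use the following two published formulas. In both of them, $X$ is a
closed oriented manifold of positive even dimension, with a smooth circle
action that has finitely many fixed points and need not be effective. The
signs and the weights are defined as above.

The first is the signature formula \cite{AS}; see also
\cite[Theorem~2.1]{Jang}. If $w_{p,i}$ are the weights at $p$, then
\begin{equation}\label{eq:signature}
 \sum_{p\in X^{S^1}}\eps(p)\prod_i\frac{1+t^{w_{p,i}}}{1-t^{w_{p,i}}}
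 =\sign(X)
\end{equation}
as rational functions of $t$. The second is the localization formula
\cite{AB,BV}. Write $H^*_{S^1}(\mathrm{pt};\Z)=\Z[u]$. For every
$\xi\in H^*_{S^1}(X;\Z)$,
\begin{equation}\label{eq:localization}
 \sum_{p\in X^{S^1}}\frac{\xi|_p}{\eps(p)\prod_i(w_{p,i}u)}\in\Z[u],
\end{equation}
because the sum equals the push-forward of $\xi$ to a point.

\subsection{Residue types and isotropy submanifolds}

Fix a positive integer $w$.

\begin{Definition}\label{def:type}
The \textbf{type} of the symbol $\sigma=[x_1,\dots,x_n]$ is the multiset
$\{r_1,\dots,r_n\}$, where $r_i\in[0,w/2]$ is the distance from $x_i$ to
$w\Z$. A type is \textbf{unsigned} if it contains $w/2$, and is
\textbf{signed} otherwise. If $\sigma$ has signed type, we set
$s_w(\sigma):=\prod_i s(x_i)$, where
\[
 s(x):=\begin{cases}
  x/|x| &\text{if $w$ divides $x$,}\\
  +1 &\text{if $x\equiv r\pmod w$ with $0<r<w/2$,}\\
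  -1 &\text{if $x\equiv -r\pmod w$ with $0<r<w/2$.}
 \end{cases}
\]
\end{Definition}

Since $s(-x)=-s(x)$, the sign $s_w(\sigma)$ is well defined, and
$s_w(-\sigma)=-s_w(\sigma)$. We write $s_w(p)$ for $s_w(\sigma(p))$. Unsigned
types exist only when $w$ is even.

Let $\cT_w$ be the set of types of those symbols that have $w$ as a weight.
Let $G_w$ be the direct sum, over $\rho\in\cT_w$, of a cyclic group with
generator $e_\rho$, which is infinite if $\rho$ is signed and has order two if
$\rho$ is unsigned.

\begin{Definition}\label{def:balanced}
Define a homomorphism $\beta_w\colon\cS\to G_w$ as follows. If $w$ is not a
weight of $\sigma$, then $\beta_w(\sigma):=0$. Otherwise, let $\rho$ be the
type of $\sigma$, and set
\[
 \beta_w(\sigma):=\begin{cases}
  s_w(\sigma)N_\sigma(w)\,e_\rho&\text{if $\rho$ is signed,}\\
  N_\sigma(w)\,e_\rho&\text{if $\rho$ is unsigned.}
 \end{cases}
\]
A list is \textbf{$w$-balanced} if $\beta_w$ vanishes on its sum.
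\end{Definition}

We now explain the geometric meaning of types. Let $M$ be a circle manifold,
and let $F$ be a component of $M^{\Z_w}$ that contains a fixed point. Then $F$
is a closed invariant submanifold. At a fixed point $p\in F$, the weights of
$T_pF$ are those weights of $T_pM$ that are divisible by $w$. The type of $p$
records the isomorphism class of $T_pM$ as a real representation of $\Z_w$,
and this class is constant along $F$. So all the fixed points in $F$ have the
same type, which we call the \textbf{type of $F$}.

The action of $\Z_w$ gives an $S^1$-invariant splitting
\begin{equation}\label{eq:splitting}
 TM|_F=TF\oplus E\oplus\bigoplus_{0<r<w/2}E_r .
\end{equation}
Here the generator $e^{2\pi i/w}$ acts on $E$ as $-1$, and $E_r$ carries the
complex structure for which this generator acts as multiplication by
$e^{2\pi ir/w}$. The orientation of $M$ and these complex structures orient
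the bundle $TF\oplus E$.

\begin{Lemma}\label{lem:orient}
If $F$ has signed type and positive dimension, then $F$ has an orientation for
which the sign of each fixed point $p\in F$ is $s_w(p)$.
\end{Lemma}

\begin{proof}
In this case $E=0$, so \eqref{eq:splitting} orients $F$. Write
$T_pM=\bigoplus\C_{x_i}$ as an oriented representation. A summand with
$w\nmid x_i$ lies in some $E_r$, and the two complex structures on it agree if
$s(x_i)=1$ and are opposite if $s(x_i)=-1$. The remaining summands make up
$T_pF$. Making the weight of such a summand positive multiplies its
orientation by $s(x_i)$. The product of all these signs is $s_w(p)$.
\end{proof}

\section{Cancellation and twisted products}\label{sec:products}

Here we give the two constructions on which the realization theorem rests. The
first one reduces the realization of a list to a question about its sum.

\begin{Proposition}\label{prop:cancel}
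Let $\Lambda$ be a list whose sum lies in $\cR$. Then there is a connected
circle manifold $M$ whose list of symbols of fixed points is exactly
$\Lambda$. If $n\geq3$ and $\Lambda$ is not empty, then $M$ can be chosen to
be simply connected.
\end{Proposition}

The proof consists of standard equivariant surgeries, and we give it in
Appendix~\ref{sec:appendix}.

The second construction produces elements of $\cR$. Let $a$ and $b$ be
distinct nonzero integers. The three fixed points of the circle action on
$\mathbb P(\C_0\oplus\C_a\oplus\C_b)$ have the complex weights
\begin{equation}\label{eq:plane}
 (a,b),\qquad(-a,b-a),\qquad(-b,a-b).
\end{equation}
We would like to append the same $n-2$ entries to each of these pairs. A
product with $n-2$ spheres does so, but it also creates other copies of the
same weights. Twisting the product replaces these copies by large weights.

\begin{Lemma}\label{lem:twist}
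Let $a$ and $b$ be distinct nonzero integers, and let $\bx=(x_3,\dots,x_n)$ be
nonzero integers such that $\gcd(a,b,x_3,\dots,x_n)=1$. For every $K>0$, there
is a circle manifold $X$ such that
\begin{equation}\label{eq:twist}
 D(X)=[a,b,\bx]-[a,b-a,\bx]+[b,b-a,\bx]+\Delta ,
\end{equation}
where $\Delta$ is a sum of symbols $\pm[y,z,\bx]$ with $|y|>K$ and $|z|>K$.
\end{Lemma}

\begin{proof}
For $3\leq j\leq n$, let $B_j$ be $\CP^1$, with the circle action whose
complex weight is $x_j$ at the north pole and $-x_j$ at the south pole. Let
$L_j\to B_j$ be an equivariant complex line bundle whose weight is $0$ at the
north pole and $|x_j|$ at the south pole. For instance, we can take the
tautological bundle or its dual, tensored with a character.

Let $B=B_3\times\dots\times B_n$, which is a point if $n=2$. For a positive
integer $c$, let $L\to B$ be the tensor product of the pullbacks of the bundles
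$L_j^{\otimes c}$. Define
\[
 X:=\mathbb P\bigl(\C_0\oplus(L\otimes\C_a)\oplus(L^{\otimes2}\otimes\C_b)\bigr)
 \longrightarrow B ,
\]
with its complex orientation.

A fixed point of $B$ is specified by the set $I$ of indices $j$ for which its
$j$th coordinate is the south pole. The weights of $B$ at this point are the
numbers $\pm x_j$, and the weight of $L$ is $\ell_I=c\sum_{j\in I}|x_j|$. If
$I$ is empty, then by \eqref{eq:plane} the fiber of $X$ over this point
contributes the first three terms of \eqref{eq:twist}. If $I$ is not empty,
then $\ell_I\geq c$, and the weights along the fiber are, up to sign, among
\[
 a+\ell_I,\qquad b+2\ell_I,\qquad b-a+\ell_I .
\]
When $c$ is large, all three numbers exceed $K$. In particular they are
nonzero, so the fixed points of $X$ are isolated. The action is effective
because $X$ is connected and $\gcd(a,b,x_3,\dots,x_n)=1$.
\end{proof}

\section{Balancing laws on isotropy submanifolds}\label{sec:balance}

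We now show that the fixed points of every circle manifold form a balanced
list. The new case is that of a non-orientable isotropy submanifold $F$, to
which the signature formula does not apply. We replace that formula by a
computation of the Euler characteristic of an orbit space. This is possible
because, although $F$ may fail to be orientable, no stabilizer reverses its
local orientation.

\begin{Lemma}\label{lem:stabilizer}
Let $M$ be a circle manifold, let $F$ be a component of $M^{\Z_w}$, and let
$x\in F$ be a point that is not fixed by the circle. Then the stabilizer of $x$
preserves the orientation of $T_xF$.
\end{Lemma}

\begin{proof}
The stabilizer is $\Z_{kw}$ for some $k\geq1$. Let $g$ be a generator. Then
$g^k$ generates $\Z_w$, so the subspace of $T_xM$ that is fixed by $g^k$ is
$T_xF$. If $k$ is odd, then $\det(g|_{T_xF})^k=1$ implies that
$\det(g|_{T_xF})=1$.

Suppose that $k$ is even. A vector $v\in T_xM$ with $gv=-v$ is fixed by $g^k$,
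so it is tangent to $F$. Hence $g$ does not have the eigenvalue $-1$ on the
normal space to $F$, and its determinant there is $1$. Its determinant on
$T_xM$ is also $1$, because $M$ is oriented and the circle is connected.
Therefore $\det(g|_{T_xF})=1$.
\end{proof}

\begin{Proposition}\label{prop:parity}
Let $M$ be a circle manifold, and let $F$ be a component of $M^{\Z_w}$ of
dimension $2f$ that contains $m\geq1$ fixed points. Then $fm$ is even.
\end{Proposition}

\begin{proof}
We may assume that $f\geq1$. Remove from $F$ small invariant open balls around
the fixed points, and call the result $Y$. Let $\widetilde Y$ be the
orientation double cover of $Y$, and let $\tau$ be its deck transformation. The
circle acts on $\widetilde Y$ through its differential. This action has finite
stabilizers, commutes with $\tau$, and preserves the canonical orientation of
$\widetilde Y$. So the orbit space $O:=\widetilde Y/S^1$ is a compact oriented
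orbifold with boundary, of dimension $2f-1$. We compute its Euler
characteristic in two ways.

The boundary of $\widetilde Y$ consists of two copies of the unit sphere of
$T_pF$ for each fixed point $p\in F$. The quotient of such a sphere by the
circle is a weighted projective space, which has the rational cohomology of
$\CP^{f-1}$. Hence $\chi(\partial O)=2fm$. The double of $O$ is a closed
oriented orbifold of odd dimension. It satisfies Poincar\'e duality with
rational coefficients \cite{Sat}, so its Euler characteristic
$2\chi(O)-\chi(\partial O)$ is zero. Thus
\[
 \chi(O)=fm .
\]

On the other hand, $\tau$ acts freely on $O$. Indeed, if $\tau y=gy$ for some
$y\in\widetilde Y$ and $g\in S^1$, then $g$ fixes the image $x\in F$ of $y$
and reverses the orientation of $T_xF$, contrary to
Lemma~\ref{lem:stabilizer}. The space $O/\tau$ is the orbit space of a smooth
action of a compact Lie group on a compact manifold, so it is a finite CW
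complex \cite{Ill}. Since $O$ is a double cover of it, $\chi(O)$ is even.
\end{proof}

We can now prove the first of our two main results.

\begin{Theorem}\label{thm:balance}
Let $M$ be a circle manifold, let $w$ be a positive integer, and let $F$ be a
component of $M^{\Z_w}$ that contains a fixed point.
\begin{enumerate}
\item The sum $\sum_{p\in F^{S^1}}N_p(w)$ is even.
\item If $F$ has signed type, then $\sum_{p\in F^{S^1}}s_w(p)N_p(w)=0$.
\end{enumerate}
Consequently, $\beta_w(D(M))=0$.
\end{Theorem}

\begin{proof}
We prove (1) by downward induction on $w$. It is trivial when $w$ exceeds all
the weights. Let $F$ have dimension $2f$ and contain $m$ fixed points. Each of
these points has exactly $f$ weights that are divisible by $w$, so
\begin{equation}\label{eq:count}
 fm=\sum_{p\in F^{S^1}}N_p(w)+\sum_{k\geq2}\ \sum_{p\in F^{S^1}}N_p(kw).
\end{equation}
For $k\geq2$, a component of $M^{\Z_{kw}}$ that meets $F$ is contained in $F$.
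So the inner sum on the right splits into sums over such components, and each
of these is even by the induction hypothesis. The left hand side of
\eqref{eq:count} is even by Proposition~\ref{prop:parity}. This proves (1).

Part (2) is the known argument for the smallest weight; compare
\cite[Lemma~2.3 and Theorem~2.5]{Jang}. We may assume that $F$ has positive
dimension. Orient it as in Lemma~\ref{lem:orient}, apply
\eqref{eq:signature} to it, and expand in powers of $t$. All the weights of
$F$ are multiples of $w$, so the coefficient of $t^w$ on the left is
$2\sum s_w(p)N_p(w)$. The right hand side is constant.

The last assertion follows by summing over the components of each type.
\end{proof}

\section{Realization of balanced lists}\label{sec:realization}

The goal of this section is the converse of Theorem~\ref{thm:balance}. We fix
$w$ and work modulo the symbols in which $w$ does not occur. For $k\geq0$, let
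$\cS_k\subset\cS$ be the subgroup that is generated by the symbols $\sigma$
with $N_\sigma(w)\leq k$, and set
\[
 Q_w:=\cS/(\cR+\cS_0).
\]
We compute $Q_w$ in two steps. The first step lowers the multiplicity of $w$.

\begin{Lemma}\label{lem:lower}
The group $Q_w$ is generated by the symbols $\sigma$ with $N_\sigma(w)=1$.
\end{Lemma}

\begin{proof}
Let $k\geq2$. Up to sign, a symbol with $N_\sigma(w)=k$ has the form
$[w,w,\bx]$, where exactly $k-2$ entries of $\bx$ are equal to $\pm w$. Apply
Lemma~\ref{lem:twist} with $a=w$, $b=2w$, and $K=w$. We obtain
\[
 2\,[w,2w,\bx]-[w,w,\bx]+\Delta\in\cR ,\qquad \Delta\in\cS_{k-2}.
\]
Since $[w,2w,\bx]\in\cS_{k-1}$, this shows that
$\cS_k\subset\cR+\cS_{k-1}$. By induction, $\cS=\cR+\cS_1$.
\end{proof}

The second step moves the remaining entries within their residue classes.

\begin{Lemma}\label{lem:slide}
Let $[w,y,\bx]$ be a symbol. Suppose that no entry of $\bx$ equals $\pm w$,
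and that neither $y$ nor $y-w$ belongs to $\{0,w,-w\}$. Then
\[
 [w,y,\bx]=[w,y-w,\bx]\quad\text{in }Q_w .
\]
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{lem:twist} with $a=w$, $b=y$, and $K=w$. In
\eqref{eq:twist}, both $[y,y-w,\bx]$ and $\Delta$ lie in $\cS_0$.
\end{proof}

\begin{Proposition}\label{prop:quotient}
The homomorphism $\beta_w$ induces an isomorphism $Q_w\cong G_w$.
\end{Proposition}

\begin{proof}
The homomorphism $\beta_w$ vanishes on $\cS_0$ by definition, and on $\cR$ by
Theorem~\ref{thm:balance}. So it descends to $Q_w$.

Every type $\rho\in\cT_w$ has the form $\{0,r_2,\dots,r_n\}$ with
$\gcd(w,r_2,\dots,r_n)=1$. Define
\[
 g_\rho:=[w,\bar r_2,\dots,\bar r_n],\qquad\text{where}\quad
 \bar r:=\begin{cases} r&\text{if $r>0$,}\\ 2w&\text{if $r=0$.}\end{cases}
\]
This symbol has type $\rho$, and $\beta_w(g_\rho)=e_\rho$.

Consider a symbol $[w,y_2,\dots,y_n]$ of type $\rho$ in which no $y_i$ equals
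$\pm w$. If $w$ does not divide $y_i$, then Lemma~\ref{lem:slide} allows us to
replace $y_i$ by any integer in its residue class modulo $w$. If $w$ divides
$y_i$, then the lemma allows us to replace $y_i$ by $2w$ when $y_i>0$ and by
$-2w$ when $y_i<0$. Doing this for one entry at a time, we find that the symbol
equals $\pm g_\rho$ in $Q_w$. By Lemma~\ref{lem:lower}, the elements $g_\rho$
therefore generate $Q_w$.

Suppose that $\rho$ is unsigned, and write $g_\rho=[w,w/2,\bx]$. By
Lemma~\ref{lem:slide} with $y=w/2$,
\begin{equation}\label{eq:order-two}
 g_\rho=[w,w/2,\bx]=[w,-w/2,\bx]=-g_\rho\quad\text{in }Q_w .
\end{equation}
Hence $e_\rho\mapsto g_\rho$ defines a surjective homomorphism
$G_w\to Q_w$. Its composition with $\beta_w$ is the identity of $G_w$. So both
maps are isomorphisms.
\end{proof}

Our second main result follows.

\begin{Theorem}\label{thm:main}
Let $n\geq2$, let $w$ be a positive integer, and let $\Lambda$ be a list of
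symbols, each of which has $w$ as a weight. The following are equivalent.
\begin{enumerate}
\item The list $\Lambda$ is $w$-balanced.
\item There is a circle manifold $M$ of dimension $2n$ such that $\Lambda$ is
the list of symbols of all those fixed points of $M$ at which $w$ is a weight.
\end{enumerate}
When these conditions hold, $M$ can be chosen to be connected. If, in
addition, $n\geq3$ and $\Lambda$ is not empty, then $M$ can be chosen to be
simply connected.
\end{Theorem}

\begin{proof}
By Theorem~\ref{thm:balance}, (2) implies (1). Suppose that (1) holds. By
Proposition~\ref{prop:quotient}, the sum of $\Lambda$ lies in $\cR+\cS_0$. So
there is a list $\Lambda'$ of symbols, none of which has $w$ as a weight, such
that the sum of the combined list $\Lambda\sqcup\Lambda'$ lies in $\cR$. Apply
Proposition~\ref{prop:cancel} to $\Lambda\sqcup\Lambda'$.
\end{proof}

\begin{Remark}
Theorem~\ref{thm:main} treats one weight at a time, and different weights do
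interact. The coefficient of $t^2$ in \eqref{eq:signature} gives
$\sum_p\eps(p)\bigl(N_p(2)+N_p(1)^2\bigr)=0$. For $n=2$, the list
$[1,3]$, $[1,3]$, $-[1,1]$ is both $1$-balanced and $2$-balanced, but it
violates this equation. So it is not the list of all the fixed points of a
circle manifold at which $1$ or $2$ is a weight.
\end{Remark}

\section{Pairings between distinct fixed points}\label{sec:question}

We now turn to the question from the introduction. We say that a weight $w$
\textbf{pairs} in $M$ if its occurrences at the fixed points can be split into
pairs so that the two members of each pair belong to distinct fixed points.

\begin{Question}[Jang {\cite[Question~1.2]{Jang}}]\label{q:Jang}
For a circle action with finitely many fixed points on a closed oriented
manifold, does every even weight pair?
\end{Question}

The total number of occurrences of $w$ is even. So $w$ pairs if and only if
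\begin{equation}\label{eq:triangle}
 N_q(w)\leq\sum_{p\neq q}N_p(w)\qquad\text{for every fixed point $q$.}
\end{equation}
The necessity of \eqref{eq:triangle} is clear. For its sufficiency, number the
occurrences from $1$ to $2k$ so that those at each point are consecutive, and
match the $i$th with the $(i+k)$th.

The next corollary shows that, apart from a bound on the individual
multiplicities, parity is the only restriction on the numbers $N_p(w)$ when
$w$ is even.

\begin{Corollary}\label{cor:answer}
Let $w$ be a positive even integer. Set $\nu:=n-1$ if $w=2$, and $\nu:=n-2$ if
$w\geq4$.
\begin{enumerate}
\item Let $N_1,\dots,N_k$, where $k\geq1$, be integers between $1$ and $\nu$
whose sum is even. Then there is a connected circle manifold of dimension $2n$
in which $w$ occurs at exactly $k$ fixed points, with multiplicities
$N_1,\dots,N_k$. If $n\geq3$, it can be chosen to be simply connected.
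\item For every fixed point $q$ of every circle manifold of dimension $2n$,
\[
 N_q(w)-\sum_{p\neq q}N_p(w)\leq2\lfloor\nu/2\rfloor .
\]
If $\nu\geq2$, then this bound is attained by a simply connected circle
manifold in which $w$ occurs only at $q$.
\end{enumerate}
In particular, $w$ pairs in every circle manifold of dimension $2n$ if and
only if either $n=2$, or $n=3$ and $w\geq4$. The answer to
Question~\ref{q:Jang} is negative in every even dimension at least six.
\end{Corollary}

\begin{proof}
For (1), let $\sigma_i$ be the symbol that has $N_i$ entries equal to $w$, has
$\nu-N_i$ entries equal to $2w$, has one entry equal to $w/2$, and, if
$w\geq4$, has one more entry equal to $1$. In both cases there are $n$ entries,
and one of them is $1$. All the $\sigma_i$ have the same unsigned type, and
$\sum N_i$ is even. So the list $\sigma_1,\dots,\sigma_k$ is $w$-balanced, and
Theorem~\ref{thm:main} applies.

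For (2), suppose that the difference on the left is positive. By part (2) of
Theorem~\ref{thm:balance}, the type of $q$ is unsigned. So some weight at $q$
is an odd multiple of $w/2$. If $w\geq4$, then some other weight at $q$ is not
divisible by $w/2$, because the greatest common divisor of the weights is $1$.
In either case $N_q(w)\leq\nu$. The difference is even and is at most
$N_q(w)$, which gives the bound. If $\nu\geq2$, then $n\geq3$, and (1) with
$k=1$ and $N_1=2\lfloor\nu/2\rfloor$ shows that the bound is attained.

By \eqref{eq:triangle} and (2), the weight $w$ always pairs exactly when
$\nu\leq1$.
\end{proof}

In the examples with $k=1$, the fixed point $q$ is the only one with the weight
$w$. It is natural to ask whether $q$ can even be the only fixed point in its
isotropy submanifold. There are closed manifolds, such as $\mathbb{RP}^{2f}$,
that carry circle actions with a single fixed point. The next theorem shows
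that they never occur as isotropy submanifolds of oriented manifolds.

\begin{Theorem}\label{thm:two}
Let $M$ be a circle manifold, and let $F$ be a component of $M^{\Z_w}$ of
positive dimension. Then $F$ does not contain exactly one fixed point.
\end{Theorem}

\begin{proof}
Suppose that $p$ is the only fixed point in $F$, and let $\dim F=2f$. If $F$
has signed type, then $F$ is orientable by Lemma~\ref{lem:orient}. Formula
\eqref{eq:localization}, applied to $F$ and $\xi=1$, then says that a nonzero
multiple of $u^{-f}$ is a polynomial, which is absurd.

Now suppose that $F$ has unsigned type. Let $E$ be the bundle in
\eqref{eq:splitting}, and let $2h$ be its rank. The subgroup $\Z_{w/2}$ acts
trivially on $F$ and on $E$, so the circle $S:=S^1/\Z_{w/2}$ acts on both. The
weights $a_1,\dots,a_f$ of $S$ on $T_pF$ are even, and its weights
$b_1,\dots,b_h$ on $E_p$ are odd.

Choose an invariant metric on $E$, and let $\pi\colon X\to F$ be the unit
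sphere bundle of $E\oplus\R$. Since $TF\oplus E$ is oriented, $X$ is a closed
oriented manifold. The fixed points of $S$ in $X$ are the two points
$p_\pm=(0,\pm1)$ over $p$, and the weights at each of them are the $a_i$ and
the $b_j$.

Let $X_+$ and $X_-$ be the sets of points $(v,t)\in X$ with $t\geq0$ and with
$t\leq0$. The complex vector bundle $\pi^*E\otimes\C$ has the invariant section
$(v,t)\mapsto v$, which does not vanish on $\partial X_+$. So it has a relative
equivariant Euler class in
\[
 H^{4h}_S(X_+,\partial X_+;\Z)\cong H^{4h}_S(X,X_-;\Z).
\]
Let $\xi$ be the image of this class in $H^{4h}_S(X;\Z)$. Then
$\xi|_{p_-}=0$, and $\xi|_{p_+}$ is the Euler class of $E_p\otimes\C$, which is
$\pm(b_1\cdots b_h)^2u^{2h}$. By \eqref{eq:localization},
\[
 \pm\,\frac{b_1\cdots b_h}{a_1\cdots a_f}\,u^{h-f}\in\Z[u].
\]
This is impossible, because the numerator is odd and the denominator is even.
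\end{proof}

This gives two situations in which Question~\ref{q:Jang} has a positive
answer, with no assumption of orientability.

\begin{Corollary}\label{cor:positive}
Let $M$ be a circle manifold, and let $F$ be a component of $M^{\Z_w}$. Suppose
that one of the following holds.
\begin{enumerate}
\item No proper multiple of $w$ is a weight at a fixed point in $F$.
\item The submanifold $F$ contains at most two fixed points.
\end{enumerate}
Then the occurrences of $w$ at the fixed points in $F$ can be paired between
distinct fixed points in $F$. In particular, every weight that is larger than
half of the largest weight pairs in $M$.
\end{Corollary}

\begin{proof}
We may assume that $w$ occurs at some fixed point in $F$. Then $F$ has positive
dimension, and by Theorem~\ref{thm:two} it contains at least two fixed points.
We claim that $N_p(w)$ is the same for all the fixed points $p\in F$. Together
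with part (1) of Theorem~\ref{thm:balance} and the argument after
\eqref{eq:triangle}, this gives the pairing.

In case (1), each of these numbers equals $\frac12\dim F$. In case (2), let $p$
and $q$ be the two fixed points, and let $k\geq1$. If one of them has a weight
that is divisible by $kw$, then the component of $M^{\Z_{kw}}$ through it has
positive dimension and lies in $F$. By Theorem~\ref{thm:two}, this component
contains the other point. So $p$ and $q$ have equally many weights that are
divisible by $kw$, for every $k$. Downward induction on $k$ gives
$N_p(kw)=N_q(kw)$ for every $k$, and the claim is the case $k=1$.
\end{proof}

\begin{Remark}
If $F$ is orientable, then the proof of part (2) of
Theorem~\ref{thm:balance} applies to $F$ whatever its type, and $w$ pairs
within $F$. So a circle manifold in which $w$ does not pair has a
non-orientable isotropy submanifold. By \cite{Edm,BT}, it is not spin.
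\end{Remark}

\section{Example: a circle action in dimension six}\label{sec:example}

We now carry out the construction by hand in the smallest case, $n=3$ and
$w=2$. The result is a counterexample to Question~\ref{q:Jang} that can be
checked independently of Sections~\ref{sec:balance}
and~\ref{sec:realization}.

\subsection{The two building blocks}

Let $X_1=\mathbb P(\C_0\oplus\C_2\oplus\C_3\oplus\C_4)$. Its four fixed points
have the complex weights $(2,3,4)$, $(-2,1,2)$, $(-3,-1,1)$, and
$(-4,-2,-1)$. So
\[
 D(X_1)=[2,3,4]-[1,2,2]+[1,1,3]-[1,2,4].
\]
The weight $2$ occurs at three of these points, and we will remove two of them.

Let the circle act on $\CP^1$ with the complex weight $4$ at the north pole.
Let $L\to\CP^1$ be an equivariant line bundle whose weight is $0$ at the north
pole and $4$ at the south pole, and set
\[
 X_2=\mathbb P\bigl(\C_0\oplus(L\otimes\C_2)\oplus\C_3\bigr).
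\]
The fiber over the north pole is $\mathbb P(\C_0\oplus\C_2\oplus\C_3)$, and the
fiber over the south pole is $\mathbb P(\C_0\oplus\C_6\oplus\C_3)$. By
\eqref{eq:plane},
\[
 D(X_2)=\bigl([2,3,4]-[1,2,4]+[1,3,4]\bigr)-\bigl(2\,[3,4,6]-[3,3,4]\bigr).
\]

\subsection{The manifold}

Reverse the orientation of $X_2$. Then join it to $X_1$ at the two points with
weights $2,3,4$, and again at the two points with weights $1,2,4$, as in
Appendix~\ref{sec:appendix}. We obtain a connected circle manifold $M$ with
the following six fixed points.
\[
\begin{array}{c|cccccc}
 \text{point}&q&p_1&p_2&p_3&p_4&p_5\\ \hline
 \text{sign}&-&+&+&+&-&-\\
 \text{weights}&1,2,2&3,4,6&3,4,6&1,1,3&1,3,4&3,3,4
\end{array}
\]
The weight $2$ occurs twice at $q$ and nowhere else, so it does not pair. The
last step of the appendix makes $M$ simply connected without changing the
table. As a check on the signs, formula \eqref{eq:localization} with $\xi=1$
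predicts the identity
\[
 -\frac14+\frac1{72}+\frac1{72}+\frac13-\frac1{12}-\frac1{36}=0,
\]
which holds.

\subsection{The isotropy submanifold}

Let $F$ be the component of $M^{\Z_2}$ through $q$. It has dimension four, and
the only other fixed points with two even weights are $p_1$ and $p_2$. By
Corollary~\ref{cor:positive}, $F$ contains at least three fixed points, so it
contains exactly $q$, $p_1$, and $p_2$. Hence the number two in part (2) of
that corollary cannot be increased.

The submanifold $F$ is not orientable, since otherwise the coefficient of $t^2$
in its signature formula would be $\pm4$. One can also see this from the
construction. The submanifold $F$ is obtained by joining two orientable
four-manifolds along two tubes. The orientations of the normal bundles can be
matched along either tube, but not along both. This is the geometric meaning
of the sign in \eqref{eq:order-two}.

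\appendix

\section{Construction of a connected manifold with a prescribed list of fixed
points}\label{sec:appendix}

We prove Proposition~\ref{prop:cancel} in three steps. Let $\Lambda$ be a list,
and let $M_0$ be a circle manifold such that $D(M_0)$ is the sum of $\Lambda$.
After adding a copy of $S^1\times S^{2n-1}$ with the free action on the first
factor, we may assume that $M_0$ is not empty.

\smallskip
\noindent\textbf{Step 1: the fixed points.}
Suppose that $p$ and $q$ are fixed points of a circle manifold, and that
$\sigma(p)=-\sigma(q)$. Then there is an equivariant isometry
$\varphi\colon T_pM\to T_qM$ that reverses orientation. Identify disjoint
invariant neighborhoods of $p$ and $q$ with the open unit balls in these
spaces. Delete $p$ and $q$, and identify $tv$ with $(1-t)\varphi(v)$ for
$|v|=1$ and $0<t<1$. This identification is equivariant and preserves
orientation. The result is a circle manifold that has the same fixed points as
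before, except for $p$ and $q$.

For each symbol $\sigma=[x_1,\dots,x_n]$ in $\Lambda$, add to $M_0$ the unit
sphere in $\C_{x_1}\oplus\dots\oplus\C_{x_n}\oplus\R$. Its two fixed points
have the symbols $\sigma$ and $-\sigma$. The list of the resulting manifold
consists of $\Lambda$ together with a list whose sum is zero. Since $\cS$ is
free, the latter list splits into pairs of opposite symbols. Cancelling these
pairs gives a circle manifold $M_1$ whose list is $\Lambda$.

\smallskip
\noindent\textbf{Step 2: connectedness.}
The action is effective on each component of $M_1$, so each component contains
a free orbit. Such an orbit has an invariant neighborhood $S^1\times D^{2n-1}$.
Remove these neighborhoods from two different components, and glue the
boundaries $S^1\times S^{2n-2}$ by an equivariant diffeomorphism that reverses
orientation. This does not affect the fixed points. Repeating the process, we
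obtain a connected circle manifold $M_2$ whose list is $\Lambda$.

\smallskip
\noindent\textbf{Step 3: simple connectedness.}
Suppose that $n\geq3$ and that $\Lambda$ is not empty. Every orbit is
null-homotopic in $M_2$, because it can be moved to a fixed point. Let
$U\subset M_2$ be the open set on which the action is free. Its complement is
a finite union of submanifolds $M_2^{\Z_k}$ with $k\geq2$. These have
codimension at least two, because the action is effective and preserves
orientation. So $\pi_1(M_2)$ is generated by finitely many loops in $U$.

The quotient $U/S^1$ is an orientable manifold of dimension $2n-1\geq5$. We may
therefore assume that the images of our loops in it are disjoint embedded
circles, and their normal bundles are trivial. The principal bundle
$U\to U/S^1$ is trivial over a tubular neighborhood of each of these circles.
So the preimage of such a neighborhood is $S^1\times S^1\times D^{2n-2}$, where
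the group acts on the first factor. Replace this preimage by
$S^1\times D^2\times S^{2n-3}$, again with the action on the first factor. No
fixed point is created or removed.

Since $2n-2\geq3$, removing the preimage does not change the fundamental
group. By van Kampen's theorem, gluing in the new piece kills the loop along
the second factor. Up to conjugacy, this loop differs from the original one by
a power of an orbit, which is trivial. So the surgeries kill all the
generators, and the resulting circle manifold is simply connected. This proves
Proposition~\ref{prop:cancel}. \qed

\begin{thebibliography}{99}

\bibitem{AB} M.~F. Atiyah and R.~Bott, \emph{The moment map and equivariant
cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem{AS} M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic
operators. III}, Ann. of Math. (2) \textbf{87} (1968), 546--604.

\bibitem{BV} N.~Berline and M.~Vergne, \emph{Classes caract\'eristiques
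\'equivariantes. Formule de localisation en cohomologie \'equivariante},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{295} (1982), 539--541.

\bibitem{BT} R.~Bott and C.~Taubes, \emph{On the rigidity theorems of Witten},
J. Amer. Math. Soc. \textbf{2} (1989), 137--186.

\bibitem{CF} P.~E. Conner and E.~E. Floyd, \emph{Differentiable periodic maps},
Ergebnisse der Mathematik und ihrer Grenzgebiete \textbf{33}, Springer, 1964.

\bibitem{Edm} A.~L. Edmonds, \emph{Orientability of fixed point sets},
Proc. Amer. Math. Soc. \textbf{82} (1981), 120--124.

\bibitem{Hat} A.~Hattori, \emph{$S^1$-actions on unitary manifolds and
quasi-ample line bundles}, J. Fac. Sci. Univ. Tokyo Sect. IA Math.
\textbf{31} (1985), 433--486.

\bibitem{Ill} S.~Illman, \emph{The equivariant triangulation theorem for
actions of compact Lie groups}, Math. Ann. \textbf{262} (1983), 487--501.

\bibitem{Jang} D.~Jang, \emph{Weights of circle actions on oriented manifolds
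with isolated fixed points}, arXiv:2605.01722 (2026).

\bibitem{JT} D.~Jang and S.~Tolman, \emph{Hamiltonian circle actions on
eight-dimensional manifolds with minimal fixed sets}, Transform. Groups
\textbf{22} (2017), 353--359.

\bibitem{Sat} I.~Satake, \emph{On a generalization of the notion of manifold},
Proc. Nat. Acad. Sci. U.S.A. \textbf{42} (1956), 359--363.

\bibitem{Sin} D.~P. Sinha, \emph{Computations of complex equivariant bordism
rings}, Amer. J. Math. \textbf{123} (2001), 577--605.

\bibitem{Wie} M.~Wiemeler, \emph{On circle actions with exactly three fixed
points}, arXiv preprint (2023).

\end{thebibliography}

\end{document}
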